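# The sharp bracketing threshold in the sequential empirical CLT under multiple mixing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dehling, Durieu and Tusche proved a sequential empirical central limit theorem for multiple mixing processes. They require polynomially many brackets of size $\delta$ whose endpoints have norm at most $\exp(C\delta^{-b})$, with $b<1/(d_0+1)\le 1$. When the underlying function space is a lattice, as Hölder and bounded variation spaces are, we show that the correct condition is $b<2$. Under a uniform version of multiple mixing we allow $\exp(C\delta^{-a})$ brackets, and the correct region is $a<1$, $a+b<2$. Counterexamples cover every point outside this region. We give applications to Markov chains and ergodic toral automorphisms.

## 1. Setting and previous results

Let $(X_i)_{i\ge0}$ be a stationary process with marginal law $\mu$ on a measurable space. Put
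$$S_ng=\sum_{i=1}^n\big(g(X_i)-\mu g\big),\qquad U_n(g,t)=n^{-1/2}S_{\lfloor nt\rfloor}g .$$
A class $\mathcal F$ of measurable functions satisfies the *sequential CLT* if $U_n$ converges weakly in $\ell^\infty(\mathcal F\times[0,1])$, in the sense of [15], to a tight centred Gaussian process.

Let $\mathcal C$ be a normed vector space of measurable real functions. As is implicit in [4], it contains the constants. Write $\langle g\rangle=2+\|g\|_{\mathcal C}$.

**Definition.** Let $a\ge0$ and $b>0$. The class $\mathcal F$ has *type $(a,b)$* if there is $C$ such that, for each $\delta\in(0,1]$, it is covered by at most $N(\delta)$ brackets $[l,u]=\{f:l\le f\le u\}$ with
$$l,u\in\mathcal C,\qquad |l|,|u|\le C,\qquad \mu(u-l)\le\delta,\qquad \|l\|_{\mathcal C},\|u\|_{\mathcal C}\le \exp(C\delta^{-b}).$$
Here $N(\delta)=C\delta^{-C}$ if $a=0$, and $N(\delta)=\exp(C\delta^{-a})$ if $a>0$.

For $i_0\le\dots\le i_p$, $1\le q\le p$, and centred $g_0,\dots,g_p\in\mathcal C$ bounded by $1$, put
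$$\mathrm{cov}=\Big|\operatorname{Cov}\Big(\prod_{j<q}g_j(X_{i_j}),\prod_{j\ge q}g_j(X_{i_j})\Big)\Big|,$$
$$G=i_q-i_{q-1},\qquad W=(2+i_p-i_0)\max_j\langle g_j\rangle .$$

**The theorem of Dehling, Durieu and Tusche** [4, Theorem 1] makes two assumptions on the process. The first is multiple mixing: there are $\theta\in(0,1)$, $s\ge1$ and $d_0\ge0$ such that, whenever all $g_j$ equal one function $g$,
$$\mathrm{cov}\le \|g\|_{L^s(\mu)}\|g\|_{\mathcal C}^{\ell_p}\,P_p(i_1-i_0,\dots,i_p-i_{p-1})\,\theta^G, \tag{1}$$
with integers $\ell_p\ge0$ and polynomials $P_p$ of degree at most $d_0$. The second is finite-dimensional convergence on $\mathcal C$, which we need only for bounded functions:

**(F)** For bounded $g_1,\dots,g_k\in\mathcal C$ and $t_1,\dots,t_k\in[0,1]$, the vector $(U_n(g_j,t_j))_{j\le k}$ converges to a centred normal law.

They obtain the sequential CLT under an integral condition on bracketing numbers. The supremum in their integrand is monotone, so the condition amounts to polynomial growth. It says that $\mathcal F$ has type $(0,b)$, with brackets measured in $L^s$ rather than $L^1$, for some
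$$b=1/\gamma<1/(d_0+1).$$
The non-sequential theorem [3] has the same threshold. I know of no later improvement in this setting.

For toral automorphisms, Dedecker, Merlevède and Pène [5] treated observables with a logarithmic modulus of continuity. Their result is recalled after Corollary 4. Other function-indexed theorems assume independence [12], absolute regularity [6], strong mixing [11, 14], or a Bernoulli shift structure with bounds on functional dependence [13]. These hypotheses do not follow from (1).

## 2. New results

We use the following conditions.

- **(M)** For each $p$ there is $K_p$ such that $\mathrm{cov}\le W^{K_p}e^{-G/K_p}$ whenever $g_0=\dots=g_p$.
- **(M⁺)** The same bound holds without requiring the $g_j$ to be equal.
- **(U)** There is $K\ge1$, independent of $p$, such that $\mathrm{cov}\le K^pW^Ke^{-G/K}$ whenever $g_0=\dots=g_p$.
- **(L)** There is $C$ such that $g\in\mathcal C$ implies $|g|\in\mathcal C$ and $\||g|\|_{\mathcal C}\le C\|g\|_{\mathcal C}$.

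Each of (1), (M⁺) and (U) implies (M). The lattice condition (L) holds for Lipschitz, Hölder, weighted Hölder and bounded variation spaces, which are the spaces used in the examples of [4].

**Theorem 1.** Let $\mathcal F$ have type $(a,b)$. Assume (M) if $a=0$, and (U) if $a>0$. Assume also (F) or (M⁺). Then $\mathcal F$ satisfies the sequential CLT in each of the following cases:

1. (L) holds, $a<1$ and $a+b<2$;
2. $a+b<1$.

Under (M⁺) the limit is a Kiefer process, with covariance
$$\min(t,t')\,\Gamma(f,g),\qquad \Gamma(f,g)=\lim_n n^{-1}\operatorname{Cov}(S_nf,S_ng).$$

Case 2 with $a=0$ already contains the theorem of [4]. It removes the dependence on $d_0$ and $s$, drops the factor $\|g\|_{L^s}$ from (1), and lets the mixing rate depend on $p$. Case 1 replaces $\gamma>d_0+1$ by $\gamma>1/2$. For $a>0$, the theorem allows exponentially many brackets.

**Theorem 2 (sharpness).**

1. There are a stationary Markov chain and a space $\mathcal C$ satisfying (M⁺), (U), (L), (F), and (1) with $s=1$, $d_0=0$, with the following property. Whenever $a\ge1$ or $a+b\ge2$, there is a class of type $(a,b)$ for which $U_n(\cdot,1)$ has no tight Gaussian limit.
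2. Let $\omega(\delta)\to\infty$ as $\delta\to0$, arbitrarily slowly. There are a process and a space satisfying (M⁺), (L), (F), and (1) with $s=1$, $d_0=0$, and a class $\mathcal F$ for which $\sup_f|U_n(f,1)|$ is not bounded in probability. For all small $\delta$, this class is covered by at most $\delta^{-\omega(\delta)}$ brackets of uniform width at most $\delta$, with endpoints of norm at most $1$.

Thus the region in case 1 is exact, and polynomial bracketing cannot be relaxed under (1) alone. I do not claim that case 2 is sharp for spaces that fail (L).

**Corollary 3.** Let $(X_i)$ be $\mathbb R^d$-valued and satisfy (M) and (F) on the bounded Hölder functions of some exponent in $(0,1]$. Suppose the coordinate distribution functions have modulus of continuity $O(|\log h|^{-\gamma})$ with $\gamma>1/2$. Then the indicators of lower orthants satisfy the sequential CLT.

The results of [2, 3, 4] need $\gamma>1$ at best.

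**Corollary 4.** Let $X_i=A^iX_0$, where $A$ is an ergodic automorphism of $\mathbb T^d$ and $X_0$ is uniform. The following classes satisfy the sequential CLT with a Kiefer limit.

1. The indicators of $\{\varphi\le t\}$, $t\in\mathbb R^\nu$. Here $\varphi:\mathbb T^d\to\mathbb R^\nu$ has modulus of continuity $O(|\log h|^{-\lambda})$, its coordinates have $\alpha$-Hölder distribution functions, and $\lambda>1/(2\alpha)$.
2. The indicators of $\{x\in[0,1)^d:x_d\le\psi(x_1,\dots,x_{d-1})\}$, where $\psi$ ranges over a bounded subset of $C^\sigma([0,1]^{d-1})$ and $\sigma>d-1$.

In [5], part 1 is proved for $\lambda>\lambda_0(\nu,\alpha)$, where $\lambda_0(1,1)=10/3$ and $\lambda_0(\nu,\alpha)\ge(2\nu-1)/\alpha$. Our threshold is $1/2$ when $\alpha=1$, in every dimension $\nu$. In part 2, the condition $\sigma>d-1$ is necessary even for independent uniform points [7].

**The idea.** A bracket of size $\delta$ decorrelates after about $m=\delta^{-b}$ steps. Bounding its sum over $m$ steps by $m$ gives variance $\delta m$ per step, and hence the barrier $b<1$. But a fine bracket can be placed inside all the coarser ones, which decorrelate sooner. An induction over scales shows that its sum over $m$ steps is only about $1+\delta m$ (Lemma 9). The variance per step is then about $\delta+\delta^2m$.

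## 3. Block inequalities

Constants $C,c>0$ may change from line to line. Put
$$v(g)=\sum_{j\in\mathbb Z}|\operatorname{Cov}(g(X_0),g(X_{|j|}))|,\qquad \|Y\|_\psi=\sup_{r\ge1}\|Y\|_r/r .$$
For every finite index set $I$,
$$\operatorname{Var}\sum_{i\in I}g(X_i)\le |I|\,v(g). \tag{2}$$
If $g\in\mathcal C$ and $|g|\le D$ with $D\ge1$, then $\bar g=(g-\mu g)/(2D)$ is centred, is bounded by $1$, and satisfies $\langle\bar g\rangle\le C\langle g\rangle$. We use this normalisation without comment. In particular, (M) gives $v(g)<\infty$.

**Lemma 5.** Assume (M). Let $g\in\mathcal C$ be centred with $|g|\le1$. Let $Y_j$ be the sums of $g(X_i)$ over subintervals of $[1,n]$ at mutual distance at least $L$. Let the $Y_j^*$ be independent, with the same individual laws as the $Y_j$. For each integer $p\ge1$ there is $C_p$ such that
$$\Big|E\Big(\sum Y_j\Big)^p-E\Big(\sum Y_j^*\Big)^p\Big|\le \big((n+2)\langle g\rangle\big)^{C_p}e^{-L/C_p}.$$
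Under (M⁺), $g$ may depend on the interval, with $\langle g\rangle$ replaced by its maximum.

*Proof.* Expand the power into at most $n^p$ monomials. In each, split off the occupied intervals one at a time from the left. There are fewer than $p$ splits. The error in each is bounded by (M), or (M⁺), because all factors are bounded by $1$. The fully factored terms add up to $E(\sum Y_j^*)^p$. ∎

The next lemma is a standard use of the method of moments; compare [1].

**Lemma 6.** (M⁺) implies (F), and the limit has independent increments in $t$.

*Proof.* A linear combination of the variables in (F) has the form
$$n^{-1/2}\sum_h\ \sum_{\lfloor nt_{h-1}\rfloor<i\le\lfloor nt_h\rfloor}g_h(X_i),$$
with $0=t_0<t_1<\cdots$ and finitely many bounded centred $g_h\in\mathcal C$. Cut each range into blocks of length $\lfloor n^{1/4}\rfloor$, each followed by a gap of length $\lceil\log^2n\rceil$. The gaps and remainders contain $o(n)$ indices, so they are negligible by (2).

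By Lemma 5, each moment of the remaining normalised sum differs by $o(1)$ from that of its independent version. The independent summands are $O(n^{-1/4})$, and their total variance tends to $\sum_h(t_h-t_{h-1})\Gamma(g_h,g_h)$. By Lindeberg's theorem and Rosenthal's inequality, their sum converges with all moments to the normal law with this variance. The method of moments and the Cramér–Wold device give (F). The variance has no cross terms, so the increments are independent. ∎

**Lemma 7.** Let $g\in\mathcal C$, $|g|\le D$ and $n\ge2$. Let $L\ge C_0\log(n\langle g\rangle)$ be an integer, where $C_0$ is a sufficiently large constant.

(a) Under (M), for each even $p$, with $B=1+\max_{j\le L}\|S_jg\|_p$,
$$\|S_ng\|_p\le C\big(\sqrt{nv(g)}+n^{1/p}B\big).$$

(b) Under (U), for all $r\ge1$, with $B=1+\max_{j\le L}\|S_jg\|_\psi$,
$$\|S_ng\|_r\le C\big(\sqrt{rnv(g)}+rB\log n\big).$$

The constants $C_0,C$ do not depend on $g,n,L,r$. In (a) they may depend on $p$.

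*Proof.* Assume that $g$ is centred and $|g|\le1$. Cut $[1,n]$ into consecutive blocks of length $L$, the last possibly shorter. It suffices to bound $Z=Y_1+\dots+Y_J$, where the $Y_j$ are the sums over the blocks of one parity. We have $J\le n$ and $\sum EY_j^2\le nv(g)$.

(a) Lemma 5 and Rosenthal's inequality give
$$EZ^p\le1+C\big((nv(g))^{p/2}+nB^p\big).$$

(b) We decouple along a Cantor-like set, an idea of Merlevède, Peligrad and Rio [10], and then average over its translates.

*Decoupling two groups.* Write $Y_I=\sum_{j\in I}Y_j$. Let $I,I'$ be nonempty, with $\Delta=\min I'-\max I\ge1$. The corresponding times are at least $\Delta L$ apart. Expand both exponentials and apply (U) to each monomial:
$$|\operatorname{Cov}(e^{sY_I},e^{sY_{I'}})|\le\big((n+2)\langle g\rangle\big)^K\exp\big(K|s|L(|I|+|I'|)-\Delta L/K\big).$$
If $\Delta\ge2K^2|s|(|I|+|I'|)$, this is at most $1/n$ for large $C_0$. Exponential moments of centred variables are at least $1$, so in that case
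$$Ee^{sY_{I\cup I'}}\le(1+1/n)\,Ee^{sY_I}\,Ee^{sY_{I'}}. \tag{3}$$

*The Cantor-like set.* Let $R=\lceil\log_2n\rceil$. Form $Q\subset\mathbb Z$ by deleting the first $\lfloor2^h/(2R)\rfloor$ integers of every dyadic interval $[i2^h,(i+1)2^h)$, for $1\le h\le R$. The set $Q$ has period $2^R$ and density $\rho\ge1/2$.

Take two nonempty subsets of $Q$ lying in adjacent dyadic intervals of length $2^h$, where $0\le h\le R$. They have distance at least $2^h/(2R)$ and total size at most $2^{h+1}$. So they, and their common translates, meet the condition for (3) when $|s|\le1/(8K^2R)$.

Let $I_u=[1,J]\cap(Q+u)$. The set $I_u-u$ lies in two adjacent dyadic intervals of length $2^R$. Splitting it dyadically down to singletons uses (3) fewer than $n$ times. Hence
$$Ee^{sY_{I_u}}\le e\prod_{j\le J}Ee^{sY_j}.$$
Now $Z$ is the average of $Y_{I_u}/\rho$ over $u$ modulo $2^R$. Also $Ee^{sY_j/\rho}\le(Ee^{2sY_j})^{1/(2\rho)}\le Ee^{2sY_j}$. By convexity,
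$$Ee^{sZ}\le e\prod_{j\le J}Ee^{2sY_j}\qquad\text{for }|s|\le1/(16K^2R). \tag{4}$$

*One block.* Let $Y=Y_j$ and $\tau=1/(2eB)$. The exponential series gives $Ee^{\tau|Y|}\le2$. Use $e^y\le1+y+y^2e^{|y|}$, and split according to whether $|sY|\le1$. If $|s|\le\tau/4$ and $|sY|>1$, then
$$(sY)^2e^{|sY|}\le e^{2|sY|}\le e^{\tau|Y|}e^{-\tau/(2|s|)}.$$
Consequently $Ee^{sY}\le1+es^2EY^2+1/n$ for $|s|\le c/(B\log n)$.

Together with (4), and after decreasing $c$, this gives
$$Ee^{sZ}\le e^2\exp\big(4es^2nv(g)\big)\qquad\text{for }|s|\le s_0=c/(B\log n).$$
Finally, use $|Z|^r\le(r/s)^r(e^{sZ}+e^{-sZ})$ with $s=\min\{s_0,\sqrt{r/(nv(g))}\}$. ∎

## 4. Proof of Theorem 1

By Lemma 6 we may assume (F). Put $\beta=\max(b-1,0)$ in case 1, and $\beta=b$ in case 2. In both cases $b<2$ and $a+\beta<1$. Define
$$\kappa=\frac{1-a-\beta}2,\qquad \varepsilon=\frac\kappa8,\qquad x_k=\exp\big((1+\varepsilon)^k\big),\qquad m_k=\lceil x_k^b\rceil\quad(k\ge0).$$
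Then
$$x_k^{1-\varepsilon}\le x_{k-1}\le x_k^{1-\varepsilon/2}. \tag{5}$$
Since $x_k/x_{k-1}\ge e^\varepsilon$, a sum of fixed nonzero powers of the $x_k$ is at most a constant times its largest term. Constants below do not depend on $f,k,n$.

### 4.1. Brackets

For each $k$, fix a cover as in the definition of type, with $\delta=1/x_k$. For each $f\in\mathcal F$ choose from it a bracket $[l_k^f,u_k^f]$ containing $f$.

In case 1, make the brackets nested: replace the endpoints by $\max_{j\le k}l_j^f$ and $\min_{j\le k}u_j^f$. By (L) and the identity $\max(g,h)=(g+h+|g-h|)/2$, this multiplies the norm bound by at most $C^k\le e^{Cm_k}$.

Put $w_k^f=u_k^f-l_k^f$. In both cases the endpoints are uniformly bounded and have norm at most $e^{Cm_k}$. Moreover,
$$0\le f-l_k^f\le w_k^f,\qquad \mu w_k^f\le1/x_k .$$
In case 1 we also have $w_k^f\le w_{k-1}^f$.

Let $N_k$ be the product of the sizes of the covers at levels $0,\dots,k$. As $f$ varies, the sequence $(l_j^f,u_j^f)_{j\le k}$ takes at most $N_k$ values. Summing logarithms gives
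$$\log N_k\le C\log x_k\quad(a=0),\qquad \log N_k\le Cx_k^a\quad(a>0).$$
The first bound is the reason for using doubly exponential scales.

Now fix an even integer $p\ge16/\varepsilon^2$. If $a=0$, take it so large that also $N_k^{1/p}\le x_k^\varepsilon$ for all $k$. Let $\|\cdot\|_*$ mean $\|\cdot\|_p$ if $a=0$, and $\|\cdot\|_\psi$ if $a>0$.

Write $T_nw=\sum_{i=1}^nw(X_i)$ for the uncentred sum. For $w\ge0$, stationarity gives
$$\|T_nw\|_*\le\lceil n/m\rceil\,\|T_mw\|_* . \tag{6}$$

### 4.2. The induction over scales

**Lemma 8.** Let $g\in\mathcal C$, let $x,z\ge1$, and let $m\ge1$ be an integer. Suppose
$$|g|\le D,\qquad \mu|g|\le D/x,\qquad \log(x\langle g\rangle)\le Dm,\qquad \big\|T_m|g|\big\|_*\le z .$$
Put $V=x^{-1+1/p}z$. For $n\ge2$,
$$\|S_ng\|_*\le C\big(\sqrt{nV}+n^{2/p}z\big). \tag{7}$$
If $a>0$, then for all $r\ge1$,
$$\|S_ng\|_r\le C\big(\sqrt{rnV}+rn^{2/p}z\big). \tag{8}$$
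The constant may depend on $D$, but not on $g,x,z,m,n,r$.

*Proof.* Let $c_j=\operatorname{Cov}(g(X_0),g(X_j))$. Clearly $c_0\le C/x$. By (M), $|c_j|\le Ce^{Cm-cj}$. So there is a constant integer $C_1$ with
$$\sum_{j>C_1m}|c_j|\le Ce^{-Dm}\le C/x .$$
For the remaining lags, let $T=T_{C_1m}|g|$. By Hölder's inequality and (6),
$$\sum_{j=1}^{C_1m}|c_j|\le E\big[|g(X_0)|\,T\big]+\mu|g|\,ET\le2\|g(X_0)\|_{p/(p-1)}\|T\|_p\le Cx^{-1+1/p}z .$$
Thus $v(g)\le CV$.

Apply Lemma 7 with $L=m\lceil C\log n\rceil$. By (6),
$$B\le1+2\big\|T_L|g|\big\|_*\le Cz\log n.$$
Part (a) gives (7) when $a=0$. When $a>0$, part (b) gives (8), which implies (7). ∎

The following estimate is the key step.

**Lemma 9.** Let $z_k=1+\sup_f\|T_{m_k}w_k^f\|_*$. Then $z_k\le Cx_k^{\beta+\varepsilon}$.

*Proof.* The trivial bound $z_k\le Cm_k$ settles case 2. In case 1, nesting gives, for $k\ge1$,
$$0\le T_{m_k}w_k^f\le T_{m_k}w_{k-1}^f\le \frac{m_k}{x_{k-1}}+|S_{m_k}w_{k-1}^f| .$$
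Apply (7) to $g=w_{k-1}^f$ with $(x,m,z)=(x_{k-1},m_{k-1},z_{k-1})$ and $n=m_k\ge2$. We have
$$\sqrt{m_kV}\le \frac{m_k}{x_{k-1}}+x_{k-1}^{1/p}z_{k-1}.$$
Also $m_k/x_{k-1}\le2x_k^{b-1+\varepsilon}$ by (5), and $m_k^{2/p}\le Cx_k^{4/p}$. Therefore
$$z_k\le Cx_k^{\beta+\varepsilon}+Cx_k^{4/p}z_{k-1}.$$
Put $y_k=z_kx_k^{-\beta-\varepsilon}$. By (5), $(x_{k-1}/x_k)^{\beta+\varepsilon}\le x_k^{-\varepsilon^2/2}$. Since $4/p\le\varepsilon^2/4$,
$$y_k\le C+Cx_k^{-\varepsilon^2/4}y_{k-1}.$$
Every $y_k$ is finite, and the coefficient of $y_{k-1}$ is eventually below $1/2$. Hence $(y_k)$ is bounded. ∎

### 4.3. Chaining

For $k\ge1$, let $\mathcal G_k$ consist of the functions $l_k^f-l_{k-1}^f$ and $w_k^f$, for $f\in\mathcal F$. It has at most $2N_k$ elements. Each is bounded in absolute value by the corresponding $w_{k-1}^f+w_k^f$.

By Lemma 9, (6) and $m_k/m_{k-1}\le2x_k^{2\varepsilon}$, Lemma 8 applies to every $g\in\mathcal G_k$ with
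$$x=x_{k-1},\qquad m=m_k,\qquad z=Cx_k^{\beta+3\varepsilon},\qquad V\le Cx_k^{\beta-1+5\varepsilon}.$$
Let $M_{k,n}=\max_{g\in\mathcal G_k}|S_ng|$. For $r\ge4$,
$$\|M_{k,n}\|_4\le(2N_k)^{1/r}\max_{g\in\mathcal G_k}\|S_ng\|_r.$$
Use (7) with $r=p$ if $a=0$, and (8) with $r=4+\log N_k$ if $a>0$. In both cases, for $n\ge2$,
$$\begin{aligned}\|M_{k,n}\|_4&\le C\big(\sqrt n\,x_k^{(a+\beta-1+7\varepsilon)/2}+n^\varepsilon x_k^{a+\beta+4\varepsilon}\big)\\&\le C\big(\sqrt n\,x_k^{-\kappa/2}+n^\varepsilon x_k^{1-\kappa}\big).\end{aligned} \tag{9}$$

Let $k(n)$ be the least $k\ge1$ with $x_k\ge n^{1/2+\varepsilon}$. Then $x_{k(n)}\le Cn^{1/2+2\varepsilon}$. As $\kappa=8\varepsilon$,
$$n^\varepsilon x_{k(n)}^{1-\kappa}\le Cn^{1/2-\varepsilon}.$$
The inequalities $0\le f-l_k^f\le w_k^f$ imply $|S_n(f-l_k^f)|\le|S_nw_k^f|+n/x_k$. Fix $q\ge1$. If $n\ge2$ and $k(n)\ge q$, telescoping gives
$$\sup_f|S_n(f-l_q^f)|\le Z_{q,n}:=n^{1/2-\varepsilon}+M_{k(n),n}+\sum_{q<k\le k(n)}M_{k,n}.$$
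For the finitely many other $n$, use the trivial majorant $Z_{q,n}=Cn$. Each $Z_{q,n}$ is a measurable function of $X_1,\dots,X_n$. Summing (9), we obtain for all $n\ge1$
$$\|Z_{q,n}\|_4\le C\sqrt n\,x_q^{-\kappa/2}+C_qn^{1/2-\varepsilon}, \tag{10}$$
where $C$ does not depend on $q$.

### 4.4. The time parameter

Every interval $(0,j]$ with $j\le n$ is a disjoint union of intervals $(i2^h,(i+1)2^h]$, at most one of each length. There are at most $n2^{-h}$ such intervals of length $2^h$ in $(0,n]$. By stationarity, $\max_{j\le n}\sup_f|S_j(f-l_q^f)|$ therefore has a measurable majorant with $L^4$ norm at most
$$\sum_{2^h\le n}(n2^{-h})^{1/4}\|Z_{q,2^h}\|_4\le C\sqrt n\,x_q^{-\kappa/2}+C_qn^{1/2-\varepsilon}.$$
Here we used (10) and $\varepsilon<1/4$. With $U_n^q(f,t)=U_n(l_q^f,t)$, it follows that
$$\lim_{q\to\infty}\limsup_{n\to\infty}E^*\sup_{f,t}|U_n(f,t)-U_n^q(f,t)|^4=0. \tag{11}$$

### 4.5. The limit

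For a fixed bounded $g\in\mathcal C$, Lemma 7(a) with exponent $4$ and $L=O(\log n)$ gives $\|S_ng\|_4\le C_g\sqrt n$. By Kolmogorov's criterion, the polygonal interpolations of $U_n(g,\cdot)$ are tight in $C[0,1]$. They differ from $U_n(g,\cdot)$ by $O(n^{-1/2})$.

For fixed $q$ there are only finitely many functions $l_q^f$. So (F) shows that $U_n^q$ converges weakly to a tight centred Gaussian process.

Recall that a sequence of processes with tight marginals is asymptotically tight exactly when its oscillation on the cells of a suitable finite partition of the index set is asymptotically as small as desired in outer probability [15, Theorem 1.5.6]. By (11), this property passes from the $U_n^q$ to $U_n$.

Also by (11), the characteristic function of each finite-dimensional marginal of $U_n$ converges to a limit of centred Gaussian characteristic functions. By tightness, the limit law is centred Gaussian. Asymptotic tightness and marginal convergence give the sequential CLT [15, Theorem 1.5.4].

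Each $U_n(f,t)$ is bounded in $L^4$, so covariances converge. In particular $\Gamma(f,g)$ exists, and the limiting covariance at equal times $t$ is $t\Gamma(f,g)$. Under (M⁺), Lemma 6 gives
$$\operatorname{Cov}\big(U_n(f,t),U_n(g,t')-U_n(g,t)\big)\to0\qquad(t\le t')$$
for bounded $f,g\in\mathcal C$. By (11) this extends to $f,g\in\mathcal F$, which identifies the covariance. ∎

## 5. Applications

### 5.1. Markov chains

**Proposition 10.** Let $(X_i)$ be a stationary Markov chain whose transition operator $P$ acts on $\mathcal C$. Suppose that, for some $\theta<1$ and $\ell\ge1$,
$$\mu|g|\le C\|g\|_{\mathcal C},\qquad \|P^ng-\mu g\|_{\mathcal C}\le C\theta^n\|g\|_{\mathcal C},$$
and that for $g,h\in\mathcal C$ bounded by $1$,
$$gh\in\mathcal C,\qquad \|gh\|_{\mathcal C}\le C\max(\|g\|_{\mathcal C},\|h\|_{\mathcal C})^\ell .$$
Then (M⁺) holds. If $\ell=1$, then (U) holds too.

*Proof.* Put $h_p=g_p$ and $h_j=g_jP^{i_{j+1}-i_j}h_{j+1}$. Then $|h_j|\le1$. By the Markov property,
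$$\mathrm{cov}=\Big|E\Big[\prod_{j<q}g_j(X_{i_j})\,(P^Gh_q-\mu h_q)(X_{i_{q-1}})\Big]\Big|\le C\theta^G\|h_q\|_{\mathcal C}. \tag{12}$$
The powers of $P$ are uniformly bounded on $\mathcal C$, so
$$\|h_j\|_{\mathcal C}\le C\max(\|g_j\|_{\mathcal C},\|h_{j+1}\|_{\mathcal C})^\ell.$$
Iterating gives $\|h_q\|_{\mathcal C}\le\max_j\langle g_j\rangle^{C_p}$. If $\ell=1$, it gives $\|h_q\|_{\mathcal C}\le C^p\max_j\|g_j\|_{\mathcal C}$. ∎

The hypotheses follow from conditions (A)–(D) of [4]. For the iterated Lipschitz models of [4, §3.2], they are verified there with $\ell=1$ on weighted Hölder spaces. These spaces satisfy (L), so those models obey the sequential CLT throughout the region $a<1$, $a+b<2$.

### 5.2. Proof of Corollary 3

For one coordinate, choose quantiles at the levels $j/N$, $0<j<N$. Consecutive quantiles are at least $\exp(-CN^{1/\gamma})$ apart. Consider the functions that fall linearly from $1$ to $0$ between consecutive quantiles, together with the constants $0$ and $1$. They give $O(N)$ brackets of $L^1$ size at most $3/N$ that cover the indicators of lower half-lines.

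Taking products over coordinates gives $O(N^d)$ brackets for the orthants, of size at most $3d/N$ and with Hölder norms at most $\exp(CN^{1/\gamma})$. So the class has type $(0,1/\gamma)$, and case 1 of Theorem 1 applies. ∎

### 5.3. Toral automorphisms

**Proposition 11.** An ergodic automorphism $A$ of $\mathbb T^d$ satisfies (M⁺) and (U) on the space of Lipschitz functions.

*Proof.* Let $B=A^{\mathsf T}$. Write $\mathbb R^d=E^u\oplus E^{cs}$, where the two invariant subspaces correspond to eigenvalues of modulus $>1$ and $\le1$. Let $\pi_u,\pi_{cs}$ be the projections.

We have $E^{cs}\cap\mathbb Z^d=\{0\}$. Otherwise Kronecker's theorem, applied to $B$ on this lattice, would give a root of unity as an eigenvalue, contradicting ergodicity. Katznelson's lemma [9, Lemma 3] then states that
$$|\pi_uk|\ge\operatorname{dist}(k,E^{cs})\ge c|k|^{-d}\qquad(0\ne k\in\mathbb Z^d). \tag{13}$$

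Replace each $g_j$ by its Fejér mean of order $R$. This mean is bounded by $1$, has frequencies of size at most $CR$, and is uniformly within $C\langle g_j\rangle R^{-1/2}$ of $g_j$. So the covariance changes by at most $Cp\max_j\langle g_j\rangle R^{-1/2}$.

The new covariance vanishes unless there are integer vectors $k_j$, with $|k_j|\le CR$, such that
$$k:=\sum_{j<q}B^{i_j-i_q}k_j=-\sum_{j\ge q}B^{i_j-i_q}k_j\ne0 .$$
Put $H=2+i_p-i_0$. The first expression gives $|\pi_uk|\le CpRe^{-cG}$. The second gives $|\pi_{cs}k|\le CpRH^d$. Hence $|k|\le CpRH^d$, and (13) forces
$$R\ge R_0:=c'e^{c'G}/(pH^d)$$
for some constant $c'>0$.

If $R_0>2$, choose $R=\lceil R_0\rceil-1$, so that the new covariance vanishes. Otherwise use $\mathrm{cov}\le2$. In both cases
$$\mathrm{cov}\le Cp\max_j\langle g_j\rangle R_0^{-1/2}\le Cp^{3/2}W^de^{-c'G/2}.\qquad∎$$

*Proof of Corollary 4.* For sets $E^-\subset E^+$ and $h>0$, put
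$$l(x)=\min\{1,\operatorname{dist}(x,(E^-)^c)/h\},\qquad u(x)=\big(1-\operatorname{dist}(x,E^+)/h\big)_+,$$
with $\operatorname{dist}(x,\emptyset)=\infty$. These functions have Lipschitz norm at most $1+1/h$. They bracket the indicator of every set between $E^-$ and $E^+$.

For part 1, since $\varphi$ is bounded, we may restrict $t$ to a bounded box. Cover it by $O(\eta^{-\nu})$ cubes $[t^-,t^+]$ of side $\eta$, and take $E^\pm=\{\varphi\le t^\pm\}$. Choose $h=\exp(-C\eta^{-1/\lambda})$ so that each coordinate of $\varphi$ varies by at most $\eta$ over distance $h$. Then
$$1_{\{\varphi\le t^--\eta\}}\le l\le u\le1_{\{\varphi\le t^++\eta\}},$$
so $\mu(u-l)\le C\eta^\alpha$. The class has type $(0,1/(\alpha\lambda))$, and $1/(\alpha\lambda)<2$.

For part 2, the functions $\psi$ have a uniform $\eta$-net of size $\exp(C\eta^{-(d-1)/\sigma})$ [15, Theorem 2.7.1]. For $\psi_0$ in the net, take $E^\pm$ to be the subgraphs of $\psi_0\pm\eta$, and take $h=\eta$. The $\psi$ are uniformly Lipschitz, and $u-l$ is supported within $C\eta$ of the graph of $\psi_0$ or of the boundary of the cube. Thus $\mu(u-l)\le C\eta$. The class has type $((d-1)/\sigma,b)$ for every $b>0$.

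Theorem 1 and Proposition 11 finish both parts. ∎

## 6. Proof of Theorem 2

### Part 1

Let $(\xi_i)_{i\in\mathbb Z}$ be independent and uniform on $[0,1]$, and let $X_i=(\xi_i,\xi_{i-1},\dots)$. Let $\operatorname{osc}_jg$ be the supremum of $|g(x)-g(y)|$ over $x,y$ whose first $j$ coordinates agree. Let $\mathcal C$ be the space of measurable functions with finite norm
$$\|g\|_{\mathcal C}=\|g\|_\infty+\sup_{j\ge0}e^j\operatorname{osc}_jg .$$
This space satisfies (L), and it satisfies the product bound of Proposition 10 with $\ell=1$. Since $\operatorname{osc}_j(P^ng)\le\operatorname{osc}_{j+n}g$, we have $\|P^ng-\mu g\|_{\mathcal C}\le2e^{-n}\|g\|_{\mathcal C}$.

Proposition 10 and Lemma 6 give (M⁺), (U) and (F). Bounding $P^Gh_q-\mu h_q$ in (12) by its supremum norm gives (1) with $s=1$ and $d_0=0$. Note also that a function of the first $m$ coordinates that is bounded by $1$ has norm at most $2e^m$.

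A tight Gaussian element of $\ell^\infty(\mathcal F)$ has integrable norm. So it suffices to find finite subclasses on which the expected maximum of the finite-dimensional limit is arbitrarily large.

**The case $a\ge1$.** We use the classical Borisov–Durst example [7]. Partition $[0,1]$ into sets $A_j$ of measure $c/j^2$. Let $\mathcal F$ consist of the indicators that the first coordinate lies in a union of some of the $A_j$.

Specifying which of $A_1,\dots,A_J$ are included gives $2^J$ brackets of size $O(1/J)$ and bounded norm. So $\mathcal F$ has type $(a,b)$. The limit at $A_j$ is a centred normal variable $Z_j$ with standard deviation at least $c/j$. The maximum over unions of $A_1,\dots,A_J$ is $\sum_{j\le J}(Z_j)_+$, whose mean tends to infinity.

**The case $a+b\ge2$.** Extract from each $\xi_i$ independent fair signs $\xi_i^{k,h}$, for $k,h\ge1$. Let $m_k$ now be the least odd integer at least $2^{kb}$. Let $n_k=1$ if $a=0$, and $n_k=\lceil\exp(2^{ka})\rceil$ otherwise. Define $g_{k,0}=0$ and
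$$g_{k,h}(X_i)=\operatorname{sign}\sum_{j=0}^{m_k-1}\xi_{i-j}^{k,h},\qquad \mathcal F=\Big\{\sum_{k\ge1}2^{-k}g_{k,h_k}:0\le h_k\le n_k\Big\}.$$
Truncate the series at $J$ and add $\pm2^{-J}$. This gives $\prod_{k\le J}(n_k+1)$ brackets of width $2^{1-J}$ and norm at most $2e^{m_J}$. So $\mathcal F$ has type $(a,b)$.

For $h\ge1$, the variables $U_n(g_{k,h},1)$ converge to independent centred normal variables $Z_{k,h}$ with variance $\sigma_k^2$. For $1\le i\le n-m_k+1$, symmetry and Khinchin's inequality give
$$E\big[\xi_i^{k,h}S_ng_{k,h}\big]=E\Big|\sum_{j=1}^{m_k}\xi_j^{k,h}\Big|\ge\sqrt{m_k/3}.$$
By Bessel's inequality, $\sigma_k^2\ge m_k/3$.

Put $Z_{k,0}=0$. On the subclass with $h_k=0$ for $k>J$, the expected maximum of the limit is
$$\sum_{k\le J}2^{-k}E\max_{0\le h\le n_k}Z_{k,h}\ge c\sum_{k\le J}2^{-k}\sqrt{m_k\log(1+n_k)}\ge c\sum_{k\le J}2^{k(a+b-2)/2}.$$
This tends to infinity. ∎

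### Part 2

We use Joffe's construction of $k$-wise independent variables from random polynomials [8]. Let $n_1<n_2<\cdots$ be powers of $2$, with $n_1\ge2$, to be chosen below.

Fix $k$ and write $n=n_k$. Identify $\{0,\dots,n-1\}$ with the field $\mathbb F_n$. Let $\chi:\mathbb F_n\to\{\pm1\}$ take each value equally often, with $\chi(0)=1$.

Independently for each $j\in\mathbb Z$, choose a uniform polynomial $Q_j$ over $\mathbb F_n$ of degree less than $k$. Independently of these and of one another, mark each time $j$ with probability $1/n$. Let $j(i)$ be the last marked time in $(i-n,i]$, or $i$ if there is none. Set
$$\eta_i=\chi\big(Q_{j(i)}(i-j(i))\big).$$
This sequence is stationary and $n$-dependent.

The values of $Q_j$ at up to $k$ distinct points are independent and uniform, and the pairs $(j(i),i-j(i))$ are distinct. Conditioning on the marks therefore shows that any $k$ of the $\eta_i$ are independent fair signs.

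If time $1$ is marked, times $2,\dots,n$ are not, and $Q_1=0$, then $\eta_1=\dots=\eta_n=1$. Hence
$$\Pr(\eta_1=\dots=\eta_n=1)\ge e^{-1}n^{-k-1}. \tag{14}$$

Take $n_k^{k+1}$ copies of this sequence at each level $k$, all independent. Let $X_i$ list all their values at time $i$. Let $\mathcal C$ be the bounded measurable functions with the supremum norm, so that (L) holds.

Fix $p$. The components of level $k>p$ are independent at any $p+1$ distinct times. The other components are $n_p$-dependent. So the two groups of variables in $\mathrm{cov}$ are independent when $G>n_p$, and
$$\mathrm{cov}\le2\,\mu|g_0|\,\|g_p\|_\infty\,1_{\{G\le n_p\}}.$$
This gives (M⁺), hence (F), and also (1) with $s=1$ and $d_0=0$.

Let $\mathcal F$ consist of the coordinate functions, those of level $k$ being multiplied by $n_k^{-1/4}$. By (14), for every $k$,
$$\Pr\Big(\sup_f|U_{n_k}(f,1)|\ge n_k^{1/4}\Big)\ge1-e^{-1/e}.$$
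So the suprema are not bounded in probability.

Finally, let $k(\delta)$ be the number of levels with $n_k<(2/\delta)^4$. Cover the functions of these levels by singleton brackets, and all the others by $[-\delta/2,\delta/2]$. This uses at most
$$1+k(\delta)(2/\delta)^{4(k(\delta)+1)}$$
brackets. If $(n_k)$ grows fast enough, then $k(\delta)=o(\omega(\delta))$, and this number is at most $\delta^{-\omega(\delta)}$ for all small $\delta$. ∎

## References

1. M. Björklund, A. Gorodnik, Central limit theorems for group actions which are exponentially mixing of all orders, *J. Anal. Math.* 141 (2020).
2. H. Dehling, O. Durieu, Empirical processes of multidimensional systems with multiple mixing properties, *Stochastic Process. Appl.* 121 (2011).
3. H. Dehling, O. Durieu, M. Tusche, Approximating class approach for empirical processes of dependent sequences indexed by functions, *Bernoulli* 20 (2014), 1372–1403.
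4. H. Dehling, O. Durieu, M. Tusche, A sequential empirical CLT for multiple mixing processes with application to $\mathcal B$-geometrically ergodic Markov chains, *Electron. J. Probab.* 19 (2014), no. 87.
5. J. Dedecker, F. Merlevède, F. Pène, Empirical central limit theorems for ergodic automorphisms of the torus, *ALEA* 10 (2013); arXiv:1210.3546.
6. P. Doukhan, P. Massart, E. Rio, Invariance principles for absolutely regular empirical processes, *Ann. Inst. H. Poincaré Probab. Statist.* 31 (1995).
7. R. M. Dudley, *Uniform Central Limit Theorems*, Cambridge University Press, 1999.
8. A. Joffe, On a set of almost deterministic $k$-independent random variables, *Ann. Probab.* 2 (1974).
9. Y. Katznelson, Ergodic automorphisms of $T^n$ are Bernoulli shifts, *Israel J. Math.* 10 (1971).
10. F. Merlevède, M. Peligrad, E. Rio, Bernstein inequality and moderate deviations under strong mixing conditions, in *High Dimensional Probability V*, IMS, 2009.
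11. M. Mohr, A weak convergence result for sequential empirical processes under weak dependence, arXiv:1711.05112.
12. M. Ossiander, A central limit theorem under metric entropy with $L_2$ bracketing, *Ann. Probab.* 15 (1987).
13. N. Phandoidaen, S. Richter, Empirical process theory for nonsmooth functions under functional dependence, arXiv:2108.08512.
14. F. A. Scholze, A. Steland, On the weak convergence of the function-indexed sequential empirical process and its smoothed analogue under nonstationarity, arXiv:2412.01635.
15. A. W. van der Vaart, J. A. Wellner, *Weak Convergence and Empirical Processes*, Springer, 1996.
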